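\documentclass[10pt,oneside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\title{Galois points for a non-normal hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{note}{Note}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}

\begin{document}
\begin{abstract}
Fukasawa and Takahashi bounded the number of Galois points of a normal hypersurface in characteristic zero.
We remove the normality assumption.
A non-normal hypersurface of dimension $n \ge 2$ and degree $d \ge 4$ with finitely many inner Galois points has at most four of them, whatever $n$ is, and we list all those with three or four.
Apart from cones, the only hypersurfaces of dimension $n\ge 2$ and degree $d\ge 4$ with infinitely many inner Galois points are certain rational ruled surfaces.
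We also prove that the outer Galois points of a hypersurface of degree $d \ge 3$ which is not a cone are linearly independent, and we determine when there are $n+2$ of them.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic zero.
Let $X \subset \PP^{n+1}$ be an irreducible and reduced hypersurface of degree $d$.
Following Yoshihara (\cite{miura-yoshihara, yoshihara1}), we call a point $P$ {\it Galois} if the projection $\pi_P: X \dashrightarrow \PP^n$ induces a Galois extension of function fields.
We write $\Delta(X)$ for the set of Galois points in the smooth locus of $X$ ({\it inner} Galois points), and $\Delta'(X)$ for the set of Galois points outside $X$ ({\it outer} Galois points).

Yoshihara studied these sets for smooth curves, smooth quartic surfaces and smooth hypersurfaces (\cite{yoshihara1, yoshihara2, yoshihara3}), and Takahashi treated normal quartic surfaces (\cite{takahashi}).
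Fukasawa and Takahashi \cite{FT} dealt with all normal hypersurfaces of degree $d \ge 4$.
They proved that both sets are finite unless $X$ is a cone, and gave bounds in terms of $n$ and $\dim{\rm Sing}(X)$.
Their method rests on the fact that the Galois group acts by projective transformations when $X$ is normal (see also \cite{miura-takahashi}).
This fails for non-normal $X$.
For arbitrary singularities, Fukasawa determined the hypersurfaces having an $n$-dimensional set of Galois points (\cite{fukasawa1}), and obtained bounds for plane curves under conditions on the degree and the genus (\cite{fukasawa2}).

In this article we settle the non-normal case in dimension $n \ge 2$.
While the bounds of \cite{FT} for inner Galois points grow linearly in $n$, the bound for non-normal hypersurfaces is a constant.
We denote by $S_i$ the $i$-th elementary symmetric polynomial.

\begin{theorem} \label{Inner}
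Let $X \subset \PP^{n+1}$ be a non-normal hypersurface of dimension $n \ge 2$ and degree $d \ge 4$ such that $\Delta(X)$ is finite.
Then $\sharp\Delta(X) \le \min\{n, 4\}$. More precisely:
\begin{itemize}
\item[(I)] If $d=4$, then $\sharp\Delta(X) \le 3$.
Equality holds if and only if $n \ge 3$ and $X$ is projectively equivalent to
\begin{equation} \label{quartic3}
t(S_1^3-27S_3)+(w_1^2+\dots+w_{n-2}^2)(S_1^2-3S_2)=0,
\end{equation}
where $S_i=S_i(x_1,x_2,x_3)$.
\item[(II)] If $d=5$, then $\sharp\Delta(X) \le 4$.
Equality holds if and only if $n \ge 4$ and $X$ is projectively equivalent to
\begin{equation} \label{quintic4}
t\bigl((S_1^2-4S_2)^2-64S_4\bigr)+(w_1^2+\dots+w_{n-3}^2)(S_1^3-4S_1S_2+8S_3)=0,
\end{equation}
where $S_i=S_i(x_1,\dots,x_4)$.
We have $\sharp\Delta(X)=3$ if and only if $n \ge 3$ and $X$ is projectively equivalent to
\begin{equation} \label{quintic3}
t(S_1^2-4S_2)^2+(w_1^2+\dots+w_{n-2}^2+at^2)(S_1^3-4S_1S_2+8S_3)=0,
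\end{equation}
where $S_i=S_i(x_1,x_2,x_3)$ and $a=0$ or $1$.
\item[(III)] If $d \ge 6$, then $\sharp\Delta(X) \le 2$.
\end{itemize}
\end{theorem}

Together with \cite[Theorem 1 (II) and Corollary 1]{FT} and Example \ref{ex-two} below, this gives the exact maximum for all $n \ge 2$ and $d \ge 4$, with no condition on the singularities.

\begin{corollary} \label{All}
Let $X$ be any irreducible hypersurface of dimension $n \ge 2$ and degree $d \ge 4$ such that $\Delta(X)$ is finite.
If $d=4$, then $\sharp\Delta(X) \le 4([n/2]+1)$, with equality only for the smooth quartic of \cite[Corollary 1]{FT}.
If $d \ge 5$, then $\sharp\Delta(X) \le n$.
These bounds are attained for all $n$ and $d$.
\end{corollary}

For outer Galois points a second extremal family appears.
For $b \ge 2$, let $\mathcal{R}_{n,b} \subset \PP^{n+1}$ be the image of the hyperplane $\xi_1+\dots+\xi_{n+2}=0$ under the map $(\xi_i) \mapsto (\xi_i^b)$.
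It has degree $b^n$.
For instance, $\mathcal{R}_{1,3}$ is the nodal cubic and $\mathcal{R}_{2,2}$ is Steiner's Roman surface.

\begin{theorem} \label{Outer}
Let $X$ be a hypersurface of dimension $n \ge 1$ and degree $d \ge 3$ which is not a cone.
\begin{itemize}
\item[(1)] The points of $\Delta'(X)$ are linearly independent, so that $\sharp\Delta'(X) \le n+2$.
Equality holds if and only if $X$ is projectively equivalent to the Fermat hypersurface, or to $\mathcal{R}_{n,b}$ with $d=b^n$.
\item[(2)] If $X$ is non-normal and $r=\sharp\Delta'(X) \ge 3$, then $b^{r-2}$ divides $d$ for some $b \ge 2$.
\end{itemize}
\end{theorem}

The case $n=1$ of the inequality in (1) is the outer half of Yoshihara's conjecture stated in \cite{fukasawa2}.
Our third result shows that \cite[Theorem 3]{FT} extends to non-normal hypersurfaces with exactly one family of exceptions.

\begin{theorem} \label{Infinite}
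Let $X$ be a hypersurface of dimension $n \ge 2$ and degree $d \ge 4$ which is not a cone.
Then $\Delta(X)$ is infinite if and only if $n=2$ and $X$ is projectively equivalent to the union of the lines
$$ \{(x:y:\theta f_1(u,v):\theta f_2(u,v)) \mid vx-uy=\theta h(u,v)\}, \qquad (u:v) \in \PP^1. $$
Here $f_1, f_2$ are coprime forms of degree $d-1$ such that $(f_1:f_2):\PP^1 \to \PP^1$ is a Galois covering, and $h$ is a form of degree $d$, possibly zero.
In this case $\Delta(X)$ is the line $\{(x:y:0:0)\}$.
\end{theorem}

The proofs study the section of $X$ by the generic plane through two Galois points.
This curve is defined over a function field and need not be absolutely irreducible.
Our main tool describes it.
The {\it top form} of a polynomial is its homogeneous part of highest degree.

\begin{theorem} \label{PlaneSection}
Let $K \supset k$ be a field, and let $F \in K[x,y]$ be an irreducible polynomial of degree $e$ in which $x^e$ and $y^e$ occur.
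Assume that the function field $L$ of $F=0$ is Galois over $K(x)$ and over $K(y)$.
Let $F_0 \in \Kb[x,y]$ be an irreducible factor of $F$, monic in $x$, and let $b=\deg F_0$.
Then there are $\alpha, \beta \in K$ such that one of the following holds, where $\tx=x-\alpha$ and $\ty=y-\beta$.
\begin{itemize}
\item[(i)] {\rm (Linear type)} $b=1$.
\item[(ii)] {\rm (Hyperbolic type)} $F_0=\tx^2-2c\tx\ty+\lambda\ty^2-\delta(\lambda-c^2)$, where $\lambda, \delta \in K^*$, $c \in \Kb$ and $c^2 \ne \lambda$.
\item[(iii)] {\rm (Parabolic type)} $b \ge 2$, and $F_0=0$ is parametrized by $\tx=\lambda(\xi+\gamma)^b$, $\ty=\xi^b$, where $\lambda, \gamma \in \Kb^*$.
\item[(iv)] {\rm (Finite type)} $b \ge 3$, the top form of $F$ divides $x^m-\lambda y^m$ for some $m \ge 1$ and $\lambda \in K^*$, and $F \in K[\tx^p, \ty^p]$ for some prime $p$.
\end{itemize}
\end{theorem}

In case (iv), a non-trivial part of each Galois group thus acts linearly, and this replaces normality.
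It comes from a theorem of Lucchini on permutation groups.

Theorem \ref{PlaneSection} is proved in Section 2.
Section 3 proves the bounds and the ``only if'' parts of Theorems \ref{Inner}--\ref{Infinite}, and the examples in Section 4 give the ``if'' parts.
We do not treat inner Galois points of plane curves.
The bound in Theorem \ref{Inner} (III) is attained for every odd $d$; we do not decide whether it is attained for even $d$.

\section{Proof of Theorem \ref{PlaneSection}}
We use the following two facts.

\begin{note} \label{cyclic}
A finite group of automorphisms of a smooth irreducible curve which fixes a point acts faithfully on the tangent line there. Hence it is cyclic.
\end{note}

\begin{note}[Lucchini \cite{lucchini}; see also \cite{isaacs}] \label{Lucchini}
If a transitive permutation group of degree $e>1$ has cyclic point stabilizers, then its order is less than $e^2$.
\end{note}

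\begin{proof}[Proof of Theorem \ref{PlaneSection}]
Let $A={\rm Gal}(L/K(y))$, $B={\rm Gal}(L/K(x))$ and $G=\langle A, B\rangle$.
Then $|A|=|B|=e$ and $A \cap B=1$.
Let $C$ be the normalization of the projective curve $F=0$ over $\Kb$, and let $D \subset C$ be the set of points at infinity.
Let $C_0$ be the component given by $F_0$, and put $D_0=D \cap C_0$.
The set $D$ is the set of poles of $x$, and also that of $y$.
So $A$ and $B$ act transitively on $D$ and on the set of components.
The stabilizer of $C_0$ in $G$ acts faithfully on $C_0$, because $L \subset \Kb(C_0)$.
The stabilizers $A_0 \subset A$ and $B_0 \subset B$ of $C_0$ have order $b$, and their quotient maps are $y$ and $x$.
The branch locus of $y|_{C_0}$ equals that of $y$ on $C$, so it is defined over $K$.
The same holds for $x$.
Assume from now on that $b \ge 2$.

Suppose that $C_0 \setminus D_0 \cong \mathbb{A}^1$.
Then $A_0$ and $B_0$ are rotation groups with different centers.
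This gives (iii), where $\alpha, \beta$ are the finite branch points of $x, y$.

Suppose that $C_0 \setminus D_0 \cong \mathbb{G}_m$.
Then $A_0$ and $B_0$ both contain the group $\mu_{b/2}$ of roots of unity, so $b=2$ and $F_0=0$ is a conic with a center $(\alpha,\beta)$.
Write $F_0$ as in (ii), with coefficients in $\Kb$.
The branch loci are $\ty^2=\delta$ and $\tx^2=\lambda\delta$.
Hence $\alpha, \beta, \delta, \lambda \in K$.

In all other cases ${\rm Aut}(C_0, D_0)$ is finite, and so is $G$.
The stabilizer $H \subset G$ of a point of $D$ is cyclic by Note \ref{cyclic}.
Its subgroups $A \cap H$ and $B \cap H$ have the same order, so they coincide and are trivial.
Thus $A$ and $B$ act regularly on $D$, the poles of $x$ and $y$ are simple, and $b=|D_0| \ge 3$.
Let $m=|H|=|G|/e$.
The product of the $m$ conjugates of $x$ under $G$ is $G$-invariant, has poles of order $m$ on $D$, and has no other poles.
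So it is a polynomial of degree $m$ in $x$, and also one in $y$.
This proves the assertion on the top form.

Let $N \subset H$ be the kernel of the action of $G$ on $D$.
For $q \in D$, define a faithful character $\chi_q: N \to k^*$ by $\chi_q(\nu)=(\nu f/f)(q)$, where $f$ is any function with a simple pole at $q$.
We claim that $\chi_q$ does not depend on $q$.
The components of $C$ are conjugate over $K$, so it suffices to prove this on $D_0$.
The non-empty sets $D_\chi=\{q \in D_0 \mid \chi_q=\chi\}$ are permuted transitively by $A_0$, so they have the same size.
Suppose that there are at least two of them.
On $C_0$, decompose $x=\sum x_\chi$ and $y=\sum y_\chi$ into eigenfunctions of $N$.
If $D_\chi=\emptyset$, then $x_\chi$ and $y_\chi$ are constant.
If $D_\chi \ne \emptyset$, then $x_\chi$ has pole divisor $D_\chi$, and it vanishes on $D_0 \setminus D_\chi$ because $\chi \ne 1$.
Hence there are exactly two sets $D_\chi, D_{\chi'}$, and ${\rm div}(x_\chi)=D_{\chi'}-D_\chi=-{\rm div}(x_{\chi'})$.
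The same holds for $y$.
So $x$ and $y$ are linear combinations of $1, x_\chi, x_\chi^{-1}$, and $b \le 2$.
This contradiction proves the claim.
It follows that $N$ is central in $G$.

By Note \ref{Lucchini}, $|G/N|<e^2$.
The images of $A$ and $B$ in $G/N$ have order $e$, so they meet non-trivially.
Thus $\sigma=\tau\nu$ for some $\sigma \in A$ of prime order $p$, $\tau \in B$ and $\nu \in N$.
Being central, $\nu$ preserves the rings $K[x]$ and $K[y]$.
So $\nu\tx=\zeta\tx$ and $\nu\ty=\zeta\ty$ for suitable $\alpha, \beta \in K$, where $\zeta=\chi_q(\nu) \ne 1$.
Then $\sigma$ and $\tau$ send $(\tx,\ty)$ to $(\zeta\tx,\ty)$ and $(\tx,\zeta^{-1}\ty)$, and $\zeta$ has order $p$.
These substitutions multiply $F$ by constants, which equal $1$ since $y^e$ and $x^e$ occur in $F$.
This gives (iv).
\end{proof}

\begin{lemma} \label{collinear}
In Theorem \ref{PlaneSection}, assume that $e \ge 3$ and $b \ge 2$, and that $\lambda \in K$ if the type is parabolic.
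Then there is no $\mu \in K^*$ such that $L/K(x-\mu y)$ is Galois of degree $e$.
\end{lemma}

\begin{proof}
Otherwise the theorem applies also in the coordinates $(x-\mu y, y)$.
The type is the same, since it depends only on $(C_0, D_0)$.
For finite type, the top form has no term $x^{e-1}y$ in either system of coordinates, which is impossible.
For hyperbolic type, the branch points of $\tx-\mu\ty$ are the square roots of $\delta(\lambda-2c\mu+\mu^2)$, so $c \in K$.
For parabolic type, the polynomial $\lambda(\xi+\gamma)^b-\mu\xi^b$ of degree $b$ has $b-1$ distinct critical points, so $b=2$.
Its critical value $-\lambda\mu\gamma^2/(\lambda-\mu)$ lies in $K$, so $\gamma^2 \in K$.
In the last two cases $F_0$ is defined over $K$, and $e=2$.
\end{proof}

\section{Galois points for a hypersurface with arbitrary singularities}
For a cone, each of $\Delta(X)$ and $\Delta'(X)$ is empty or infinite (\cite[Proposition 3]{FT}, where normality is not assumed).
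Throughout this section we therefore assume that $X$ is not a cone.

\subsection{Preliminaries}
Let $F$ be the equation of $X$, and let $L$ be the function field of the affine cone over $X$.
Put $e=d$ when we discuss outer points and $e=d-1$ when we discuss inner points; thus $e \ge 3$.
Let $P=(1:0:\dots:0)$ be a Galois point and let $x$ be the first coordinate.
Then $L$ is Galois of degree $e$ over the field generated by the other coordinates, and we denote the group by $G_P$.
We have $F=t_Px^e+\cdots$, where $t_P \in k^*$ if $P$ is outer, and $t_P$ is an equation of the tangent hyperplane $\mathbb{T}_PX$ if $P$ is inner.
Given a valuation $v$, we write $f \sim f'$ if $v(f/f'-1)>0$.

\begin{lemma} \label{pole}
Let $P$ be an inner Galois point, and let $\rho+1$ be the multiplicity of $X \cap \mathbb{T}_PX$ at $P$.
The $t_P$-adic valuation extends to a valuation $v$ of $L$ with $v(t_P)=1$ and $v(x)=-1/\rho$.
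Its decomposition group $I \subset G_P$ equals its inertia group and is cyclic of order $\rho$.
We have $v(\sigma x) \ge 0$ for $\sigma \notin I$, and $\sigma x \sim \psi(\sigma)x$ for $\sigma \in I$, where $\psi$ is a faithful character of $I$.
\end{lemma}

\begin{proof}
Write $F=f_1x^e+f_2x^{e-1}+\dots+f_d$.
Then $f_1=t_P$ divides $f_1, \dots, f_\rho$ but not $f_{\rho+1}$.
By the Newton polygon, exactly $\rho$ roots of $F$ have negative value, and this value is $-1/\rho$.
They are the roots of an irreducible and totally ramified factor of $F$ over the completion.
The assertions follow.
\end{proof}

\begin{lemma} \label{incidence}
Let $Z$ be a smooth irreducible projective curve, and let $\varphi: Z \to \PP^N$ be a morphism with $\deg\varphi^*\mathcal{O}(1) \ge 3$.
If the covering $\{(z,H) \mid \varphi(z) \in H\} \to \check{\PP}^N$ is Galois, then $\varphi(Z)$ is a line.
\end{lemma}

\begin{proof}
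The covering is ramified at $(z,H)$ exactly when $z$ is a multiple point of $\varphi^*H$.
If $\deg\varphi(Z) \ge 3$, then $\varphi^*H$ has both simple and multiple points for a general tangent hyperplane $H$.
If $\varphi(Z)$ is a conic, then $Z \to \varphi(Z)$ has a branch point, and the same holds for a general $H$ through that point.
Neither can happen in a Galois covering.
\end{proof}

Let $P, Q$ be two outer Galois points, or two inner Galois points with $\overline{PQ} \subset X$.
Take coordinates $(x:y:z_1:\dots:z_n)$ in which $P$ and $Q$ are the first two coordinate points.
Then Theorem \ref{PlaneSection} applies to $F \in k(z_1,\dots,z_n)[x,y]$.
We call its type the {\it type of the pair} $(P,Q)$, and denote its top form by $\Phi_{PQ}$.
The coefficients of $\Phi_{PQ}$ are constants in the outer case, and linear forms in $z_1,\dots,z_n$ in the inner case.

\begin{lemma} \label{pairs}
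For such a pair $(P,Q)$, the following hold.
\begin{itemize}
\item[(1)] For linear type, $\Phi_{PQ}$ has no non-constant factor in $k[x,y]$. In particular, the points are inner.
\item[(2)] For hyperbolic type, $\lambda \in k$.
\item[(3)] For parabolic type, $\Phi_{PQ}=t_P(x-\lambda y)^e$ with $\lambda \in k^*$, and $\alpha, \beta$ are homogeneous of degree one.
\item[(4)] For finite type, $\alpha$ and $\beta$ are linear forms.
\item[(5)] If the type is not linear, then $\overline{PQ}$ contains no third Galois point of the same kind.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $F=t_P\prod(x-\lambda_iy-\mu_i)$ with conjugate factors.
If some $\lambda_i$ lies in $k$, then all $\lambda_i$ are equal and $X$ is a cone.

(2) This follows from $\lambda^{e/2}=t_Q/t_P$ and $e/2 \ge 2$.

(3) The polynomial $\Phi_{PQ}/t_P$ is a $b$-th power.
So every irreducible factor of $\Phi_{PQ}$ involving $x$ is multiple, and hence free of $z_1, \dots, z_n$.
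The branch divisors $x=\alpha$ and $y=\beta$ are stable under scaling, which gives the last assertion.

(4) The coefficient of $x^{e-1}$ in $F$ is $-et_P\alpha$.
If $\alpha$ is not a linear form, then $P$ is inner, and in Lemma \ref{pole} we have $v(\alpha)=-1$ and $\rho=1$.
The substitution $x \mapsto \zeta x+(1-\zeta)\alpha$ permutes the roots of $F$.
It sends the $e-1 \ge 2$ roots of non-negative value to roots of negative value, but there is only one such root.
The same argument applies to $\beta$.

(5) This follows from (3) and Lemma \ref{collinear}.
\end{proof}

\subsection{Three or more Galois points}
In this subsection, $\Sigma$ is either $\Delta'(X)$, or $\Delta(X)$ under the assumption that the line through any two of its points lies on $X$.
We assume that $\sharp\Sigma \ge 3$ and that no pair in $\Sigma$ has linear type.
Our aim is the following.

\begin{proposition} \label{three}
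The set $\Sigma$ consists of linearly independent points $P_1, \dots, P_r$.
There are coordinates $(x_1:\dots:x_r:w)$, where $w$ stands for the last $n+2-r$ coordinates and the $P_i$ are the first $r$ coordinate points, such that one of the following holds.
\begin{itemize}
\item[(1)] $F=t_1x_1^e+\dots+t_rx_r^e+f$ with $t_i, f \in k[w]$, and $X$ is normal.
\item[(2)] All pairs have parabolic type, and in $\overline{L}$ we have
$$ \xi_1+\dots+\xi_r+\gamma=0, \qquad \xi_i^b=x_i-\beta_i, $$
where $b \ge 2$, $\gamma \in \overline{k(w)}$, and each $\beta_i \in k(w)$ is homogeneous of degree one.
\end{itemize}
\end{proposition}

Let $P, Q, R \in \Sigma$ be distinct.
They are not collinear by Lemma \ref{pairs} (5), so we take them as the coordinate points belonging to $x, y, z$.
Let $K$ be the field generated over $k$ by the remaining coordinates.
Then $F \in K[x,y,z]$ has degree $e$ in any two of the variables, and $t_P, t_Q, t_R \in K$.
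The symbols $F_0, \alpha, \beta, c, \dots$ refer to the pair $(P,Q)$, whose ground field is $K(z)$.
We write $L\Kb$ for a compositum, and a prime denotes $d/dz$.

\begin{note} \label{topform}
If $(P,Q)$ has parabolic or finite type, then $\Phi_{PQ}$ does not involve $z$.
For parabolic type this is Lemma \ref{pairs} (3).
For finite type, the ratios of the roots of $\Phi_{PQ}(x,1)$ are roots of unity and their product is $\pm t_Q/t_P$, so the roots lie in $\Kb$.
\end{note}

\begin{lemma} \label{cylinder}
If $\alpha$ and $\beta$ are polynomials of degree at most one in $z$, then $F \notin K[\tx,\ty]$.
\end{lemma}

\begin{proof}
Suppose that $F \in K[\tx,\ty]$.
If $\alpha'=0$ or $\beta'=0$, then $(Q,R)$ or $(P,R)$ has linear type.
Otherwise, the three projections arise by purely transcendental base change from the extensions of $K(\ty)$, $K(\tx)$ and $K(\beta'\tx-\alpha'\ty)$ given by the subfield $K(\tx,\ty) \subset L$.
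These extensions are then Galois of degree $e$, contrary to Lemma \ref{collinear}.
\end{proof}

\begin{lemma} \label{nohyperbolic}
No pair in $\Sigma$ has hyperbolic type.
\end{lemma}

\begin{proof}
Suppose that $(P,Q)$ has hyperbolic type.
After scaling $y$, we have
$$ F_0=\tx^2-2c\tx\ty+\ty^2-\delta(1-c^2), \qquad [K(z,c):K(z)]=e/2 \ge 2. $$

{\it Case $c \in \Kb$.}
By Gauss's lemma $F_0 \in \Kb[x,y,z]$.
Since $F/t_P$ is the product of its $e/2$ conjugates, $F_0$ has degree two in any two of the variables.
Since $c \notin K(z)$, it follows that $\alpha, \beta$ are polynomials in $z$ of degree at most one, and that $\delta$ is a polynomial.
Each of $(P,R)$ and $(Q,R)$ is hyperbolic or parabolic.

If $(Q,R)$ is hyperbolic, then the center of the conic $F_0=0$ in the $(y,z)$-plane is rational over $K(x)$.
At the center we have $\partial F_0/\partial y=2(\ty-c\tx)=0$, so $\tx=\ty=0$, and then $\partial F_0/\partial z=-\delta'(1-c^2)=0$.
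The $z$-coordinate of the center satisfies $\alpha(z)=x$, so it is transcendental over $K$.
Hence $\delta \in K$, contrary to Lemma \ref{cylinder}.
So $(Q,R)$ is parabolic, and likewise $(P,R)$.
By Lemma \ref{pairs} (3), the coefficients $2(c\beta'-\alpha')$ and $2(c\alpha'-\beta')$ of $xz$ and $yz$ in $F_0$ lie in $k^*$.
As $c \notin K$, this forces $\alpha'=\beta'=0$, and then both coefficients vanish, a contradiction.

{\it Case $c \notin \Kb$.}
Now $\Phi_{PQ}$ involves $z$.
So the points are inner, and $F$ has degree $e+1$ in $x,y,z$.
It is irreducible over $\Kb$, since the number of its factors divides both $e$ and $e+1$.
It defines a surface in $\PP^3_{\Kb}$ for which $P, Q, R$ are inner Galois points, with the plane at infinity as common tangent plane.
The section by this plane is given by a form $\Theta$ divisible by $xyz$, and $z^2 \nmid \Theta$ because $\Phi_{PQ}$ involves $z$.
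The reduced component $z=0$ gives an unramified prime of $\pi_R$ over the tangent plane.
By Lemma \ref{pole}, $\Theta$ has multiplicity two at $R$, so $x^2 \nmid \Theta$ and $y^2 \nmid \Theta$.
It follows that $\pi_P$ is unramified over the line at infinity, and that $\Phi_{PR}$ involves $y$.
By Note \ref{topform}, $(P,R)$ is hyperbolic and also falls under the present case.

Since $\Phi_{PQ}$ is linear in $z$, we have $z \in \Kb(c)$.
The extension $\Kb(c)/\Kb(z)$ is Galois of degree $e/2 \ge 2$ and unramified at infinity, so it has at least two finite branch points $z_1, z_2, \dots$.
The lines $z=z_i$ are branch curves of $L\Kb/\Kb(y,z)$.
As $(P,R)$ is hyperbolic, there are exactly two of them, with ramification index two.
Hence $\Kb(c)=\Kb(z,\sqrt{(z-z_1)(z-z_2)})$.
Exchanging $Q$ and $R$, we obtain $\ty^2-\delta=(y-y_1)(y-y_2)$ with $y_i \in \Kb$, and this element is a square in $L\Kb$.
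Since $(\tx-c\ty)^2=(c^2-1)(\ty^2-\delta)$, the element $c^2-1$ is a square in $L\Kb$.
This is impossible, because $\Kb(c)$ is algebraically closed in $L\Kb$.
\end{proof}

\begin{lemma} \label{finitetype}
If some pair has finite type, then case (1) of Proposition \ref{three} holds.
\end{lemma}

\begin{proof}
Let $(P,Q)$ have finite type.
By Lemma \ref{pairs} (4), $\tx \mapsto \zeta\tx$ is a projective automorphism of $X$.
It preserves $\Sigma$ and every line through $P$.
By Lemma \ref{pairs} (5), it fixes every $R \in \Sigma \setminus \{P\}$, so the hyperplane $\tx=0$ contains $R$.
Then $\Phi_{PR}$ is a polynomial in $\tx^p$, and $(P,R)$ is not parabolic.
Hence all pairs containing $P$ have finite type, and by repeating the argument all pairs do.
For each point of $\Sigma$ we have found a hyperplane which contains all the others but not that point.
Thus $\Sigma$ is linearly independent.
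The hyperplane attached to $P$ is characterized by the absence of $\tx^{e-1}$ in $F$, so it does not depend on $Q$.
We take these hyperplanes as $x_1=0, \dots, x_r=0$.

Let $x,y,z$ be three of the $x_i$.
Then $F \in K[x^p,y^p,z]$ for a prime $p$.
Let $\zeta$ have order $p$, and let $\sigma$ and $\tau$ be the automorphisms $x \mapsto \zeta x$ and $y \mapsto \zeta y$ of $L$.
The field $L$ is the splitting field of $F$ over $K(y,z)$.
The form $\Phi_{PR}$ is squarefree with coefficients in $K$.
So the roots of $F$ in $\Kb(y)((1/z))$ have the form $\lambda_iz+O(1)$ with distinct $\lambda_i \in \Kb$.
The substitution $y \mapsto \zeta y$ permutes the roots and preserves their leading terms.
Hence $\tau$ fixes every root.
Similarly, the roots in $\Kb(z)((1/y))$ are determined by their leading terms, which are multiples of $y$.
If $\phi(y)$ is one of them, then so is $\zeta^{-1}\phi(\zeta y)$.
Hence $\sigma\tau$ multiplies every root by $\zeta$.
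Therefore $\sigma$ multiplies every root by $\zeta$.

The polynomial $F(0,y,z)$ is squarefree, since its top form $\Phi_{QR}$ is.
So the surface $F=0$ is regular at each generic point of its section by $x=0$.
There $\sigma$ acts trivially on the residue field, and the roots of $F$ are regular because they are integral over $K[y,z]$.
Hence all roots vanish there.
It follows that $F(0,y,z)$ divides the coefficient of $x^i$ in $F$ for $0<i<e$.
These coefficients have degree less than $e$ in $y$, so they are zero.
This holds for each of $x_1, \dots, x_r$, so $F$ has the required form.

Suppose that ${\rm Sing}(X)$ has a component $W$ of dimension $n-1$.
Since $r \ge 3$, some $x_i$ does not vanish on $W$, and then $t_i$ vanishes on $W$.
So $P_i$ is inner, and $W$ is a component of $X \cap \mathbb{T}_{P_i}X$, which is a cone with vertex $P_i$.
Then $P_i \in W$, a contradiction.
\end{proof}

\begin{lemma} \label{parabolictype}
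If all pairs have parabolic type, then $\alpha$ and $\beta$ lie in $K$.
\end{lemma}

\begin{proof}
Scale $y$ so that $\lambda=1$, and put $c=\gamma^b$.
The field of definition of $F_0$ is $K(z,c)$, and $L$ is obtained from $K(z,c,y)$ by adjoining a $b$-th root of $\ty/c$.
The eigencomponents of $x$ under $\mu_b$ are $\alpha+c+\ty$ and $\binom{b}{i}\xi^i\gamma^{b-i}$ for $0<i<b$.
They are $k$-linear combinations of roots of $F$.
The roots are integral over $K[y,z]$.
By Lemma \ref{pairs} (3) for $(P,R)$, there is $\lambda_1 \in k$ such that each root is $\lambda_1z+o(z)$ at $z=\infty$.

Suppose that $\beta \notin K$.
Then $y=\beta(z)$ is a branch curve of $L\Kb/\Kb(y,z)$ which dominates the $y$-line.
Since $(P,R)$ is parabolic, it is the only such curve, and it has degree one over the $y$-line.
So $\beta$ is a fractional linear function, and no line $z={\rm const}$ is a branch curve.
It follows that $c \in \Kb(z)$, and that the order of $\ty/c$ along every such line is divisible by $b$.
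By the first paragraph, $c\ty^{b-1}$ and $c^{b-1}\ty$ are polynomials of degree at most $b$ in $z$, and $\alpha+c-\beta$ is a polynomial of degree at most one.
In particular, $c$ is a polynomial.

If $\beta$ is a polynomial, then $c$ is a $b$-th power of degree at most one.
So $c$ is constant and $\deg\alpha \le 1$, contrary to Lemma \ref{cylinder}.
If $\beta$ has a finite pole $z_0$, then $(z-z_0)^{b-1}$ divides $c$.
So $(b-1)^2 \le b$, that is, $b=2$.
Then $c/(z-z_0)$ is a square of degree at most one, so $c=c_0(z-z_0)$.
The mean $\alpha+c+\ty$ of two roots is $\lambda_1z+o(z)$, so $c_0 \in K$.
Then $F_0$ is defined over $K(z)$ and $e=2$, a contradiction.
Hence $\beta \in K$, and $\alpha \in K$ by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
By Lemmas \ref{nohyperbolic} and \ref{finitetype}, we may assume that all pairs are parabolic.
Up to a scalar, the function $y-\beta$ depends only on the pair $(P,Q)$.
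Its derivative in the direction $Q$ is non-zero.
By Lemma \ref{parabolictype}, its derivative in the direction of every other point of $\Sigma$ is zero.
Hence $\Sigma$ is linearly independent.

Take $P_1, \dots, P_r$ as coordinate points, and regard $x_1$ as an algebraic function of $x_2, \dots, x_r$ over $k(w)$.
After scaling $x_j$, the pair $(P_1,P_j)$ gives
$$ x_1=\alpha_j+(\xi_j+\gamma_j)^{b_j}, \qquad \xi_j^{b_j}=x_j-\beta_j, $$
where $\alpha_j, \beta_j \in k(w)$ and $\gamma_j$ does not depend on $x_j$.
Thus $\partial x_1/\partial\xi_j=b_j(x_1-\alpha_j)^{1-1/b_j}$.
Equality of the mixed second derivatives gives
$$ \frac{1-1/b_i}{x_1-\alpha_i}=\frac{1-1/b_j}{x_1-\alpha_j}. $$
So the $b_j$ have a common value $b$, and the $\alpha_j$ have a common value $\beta_1$.
Multiplying $\xi_j$ and $\gamma_j$ by roots of unity, we may assume that all $\xi_j+\gamma_j$ equal one element $-\xi_1$.
All partial derivatives of $\xi_1+\dots+\xi_r$ then vanish, so this sum lies in $\overline{k(w)}$.
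We obtain (2) after multiplying $x_1$ and $\beta_1$ by $(-1)^b$.
\end{proof}

\begin{note} \label{Kummer}
In case (2), let $\eta_1, \dots, \eta_s$ be the list $\xi_2, \dots, \xi_r$, together with $\gamma$ if $\gamma \ne 0$.
Thus $s \ge r-1 \ge 2$.
The ratios $\eta_i/\eta_j$ generate a Kummer extension of $\overline{k(w)}(x_2,\dots,x_r)$ with group $\Gamma=\mu_b^s/\mu_b$.
The eigencomponents of $x_1=\beta_1+(-\sum\eta_j)^b$ under $\Gamma$ are the invariant component $\beta_1+(-1)^b\sum\eta_j^b$ and the {\it monomials}
$$ (-1)^b\frac{b!}{i_1!\cdots i_s!}\,\eta_1^{i_1}\cdots\eta_s^{i_s} \qquad (0 \le i_j<b, \ i_1+\dots+i_s=b). $$
Their characters are distinct and generate the character group of $\Gamma$.
So $x_1$ generates the extension, and $\Gamma$ is a subgroup of $G_{P_1}$.
If $\gamma^b \in k(w)$, the extension is defined over $k(w)$ and $\Gamma=G_{P_1}$.
\end{note}

\subsection{Two inner Galois points on a line not contained in $X$}
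Here we prove the following.

\begin{proposition} \label{secant}
Assume that $X$ is non-normal, $n \ge 2$ and $d \ge 4$.
If $P, Q \in \Delta(X)$ and $\overline{PQ} \not\subset X$, then $d=4$ and $\Delta(X)=\{P,Q\}$.
\end{proposition}

Take $P, Q$ as the first two coordinate points for $(x:y:z_1:\dots:z_n)$, and let $K=k(z_1,\dots,z_n)$.
The polynomial $F \in K[x,y]$ has degree $d$, and degree $d-1$ in $x$, so it is irreducible over $\Kb$.
Let $C$ be the smooth model of this curve over $\Kb$, let $g$ be its genus, and let $D$ be the divisor cut out by $\overline{PQ}$.
Put $A=G_P$, $B=G_Q$ and $G=\langle A,B\rangle$. Again $A \cap B=1$.
As in \cite[Theorem 1]{fukasawa3}, we have
$$ D=P+\sum_{\sigma \in A}\sigma Q=Q+\sum_{\tau \in B}\tau P. $$
Let $i$ and $j$ be the orders of the stabilizers $A_Q$ and $B_P$.
Comparing multiplicities at $Q$ and at $P$, we get $i \in \{1, 1+j\}$ and $j \in \{1, 1+i\}$.
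If $i \ne j$, then $D$ has no further point and $d=3$.
Hence $i=j=1$, and $D=P+Q+R_1+\dots+R_{e-1}$ is reduced.
We may then assume that $\mathbb{T}_PX$ is $y=0$ and $\mathbb{T}_QX$ is $x=0$, so that
\begin{equation} \label{divisors}
{\rm div}(y)=\sum_{\sigma \in A}(\sigma P-\sigma Q), \quad {\rm div}(x)=\sum_{\tau \in B}(\tau Q-\tau P), \quad (y/x)(R_j) \in k^*.
\end{equation}
Let $\sigma_j \in A$ and $\tau_j \in B$ send $R_1$ to $R_j$.
Since $A \cap B=1$,
\begin{equation} \label{stabilizer}
\text{the $e-1$ elements $\tau_j^{-1}\sigma_j$ are distinct and fix $R_1$.}
\end{equation}

The Galois covering $\pi_P$ is \'etale at $Q$, so $\pi_P(Q)$ is not on its branch divisor.
A general line through $\pi_P(Q)$ is therefore transversal to that divisor.
By the Riemann--Hurwitz formula, a general plane section through $P$ has geometric genus $g$.
By Bertini's theorem, so has a general plane section of $X$, and a general one through any given smooth point.
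As $X$ is non-normal, $g<(d-1)(d-2)/2$.

\begin{lemma} \label{polyhedra}
Let a finite subgroup of ${\rm Aut}(\PP^1)$ have an orbit $\Omega$ of size $2e \ge 6$.
Assume that two subgroups of order $e$ act freely on $\Omega$, and have orbits in $\Omega$ which share exactly $e-1$ points.
Then $e=3$, the set $\Omega$ is the vertex set of an octahedron, and the two orbits are adjacent faces.
\end{lemma}

\begin{proof}
The intersection of the two subgroups acts freely on sets of sizes $e$ and $e-1$, so it is trivial.
As in \eqref{stabilizer}, the stabilizer of a point of $\Omega$ has order at least $e-1$.
The dihedral group of order $12$ has only one subgroup of order $3$.
So the list of finite subgroups leaves the octahedron $(e=3)$, the cube $(e=4)$ and the icosahedron $(e=6)$.
For the cube $\{\pm1\}^3$, the orbits of subgroups of order $4$ are cosets of subgroups of $\{\pm1\}^3$, so two of them cannot share exactly three points.
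For the icosahedron, the orbits of subgroups of order $6$ are stable under the antipodal map, so two of them cannot share exactly five points.
\end{proof}

The situation of the next lemma is studied in arbitrary characteristic in \cite{KLT}. We prove directly what we need.

\begin{lemma} \label{bothfixed}
Assume that $A$ fixes $P$ and $B$ fixes $Q$.
Let $\hat{G}={\rm Aut}(C,D)$, and let $N$ be the kernel of its action on $D$.
Then $C \to C/\hat{G}$ has three branch points.
If $N \ne 1$, then $d=4$ and $g$ is odd.
\end{lemma}

\begin{proof}
The stabilizer $H$ of $P$ is cyclic and transitive on $D \setminus \{P\}$.
So $\hat{G}/N$ is sharply $2$-transitive on $D$.
It is the monodromy group of the covering $C/H \to C/\hat{G}$ of rational curves, which has degree $d$.
In the Riemann--Hurwitz formula the contributions of the branch points add up to $2e$.
The image of $P$ contributes $e-1$, and a branch cycle of order $o$ contributes at least $e(1-1/o)$.
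Hence there are exactly two further branch points, and their orders satisfy $1/o_1+1/o_2 \ge 1-1/e$.
So the Galois closure $C/N$ has genus at most one.

By \eqref{divisors}, the functions $x$ and $y$ have no zeros outside $D$, and each element of $N$ multiplies them by a common scalar.
So $N$ acts freely outside $D$, which proves the first assertion.
The function $y/x$ is $N$-invariant with divisor $d(P-Q)$, so it has degree $d/|N|$ on $C/N$.

Let $N \ne 1$.
If $C/N$ is rational, then an orbit of size $d$ with stabilizers of order $d-1$ forces $d=4$.
If $C/N$ has genus one, then $e \in \{3,4,6\}$.
For $e=4, 6$, the number $d$ is prime, so $y/x$ has degree one on $C/N$, which is absurd.
Thus $d=4$, and $N$ contains an involution with exactly four fixed points.
Hence $g$ is odd.
\end{proof}

\begin{lemma} \label{isotrivial}
If $(d,g) \ne (4,1)$, then $F=F^\circ(x,y,\gamma)$ for a ternary form $F^\circ$ over $k$ and some $\gamma \in \Kb$.
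\end{lemma}

\begin{proof}
By \eqref{divisors}, the conclusion holds whenever $(C,A,B,P,Q)$ can be defined over $k$.

{\it Case $g \ge 2$.}
Here $G$ is finite.
A Galois covering of $\PP^1$ with three branch points is defined over $k$, together with its ramification points.
By \eqref{stabilizer}, $P$ and $Q$ are ramification points of $C \to C/G$.
In view of Lemma \ref{bothfixed}, it is enough to reach a contradiction when $C \to C/G$ has at least four branch points and $A$ does not fix $P$.

Let $\kappa=|AP| \ge 2$, $\rho=e/\kappa$ and $\Omega=GP$.
Let $m \ge e-1$ be the order of the stabilizer of $P$ in $G$.
The orbits $AP$ and $AQ$ are disjoint, so $|\Omega| \ge e+\kappa=\kappa(\rho+1)$.
The functions $1$, $y$ and $\kappa$ conjugates of $x$ under $A$, one with a pole at each point of $AP$, are linearly independent.
They map $C$ birationally onto a non-degenerate curve of degree $e+\kappa$ in $\PP^{\kappa+1}$.
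Castelnuovo's bound (\cite[III.2]{ACGH}) gives $g \le \binom{\rho}{2}\kappa+\rho(\kappa-1)$.
Together with the Riemann--Hurwitz formula, this yields
$$ \kappa(\rho+1)\frac{m-2}{2} \le |\Omega|\,\frac{m-2}{2} \le 2g-2 \le (\rho+1)(e-2). $$

Let $\rho \ge 2$.
Since $\rho$ divides $m$ and $e$, we have $m \ge e$.
Hence $\kappa=2$ and $\Omega=D \cup \{O\}$ for one point $O$.
The group $A$ preserves $\{P,O\}$, and $B$ preserves $\{Q,O\}$.
So both contain the subgroup of order $e/2$ of the cyclic stabilizer of $O$, contrary to $A \cap B=1$.

Let $\rho=1$.
Then $(e,m)=(3,2)$ or $(4,3)$, and in both cases $2g-2 \le em/3 \le |G|/6$.
Some ramification index of $C \to C/G$ is divisible by $3$; for $e=3$ this holds because $A$ has a fixed point.
Hence the indices are $(2,2,2,3)$, we have $|\Omega|=2e$, and $G$ is generated by involutions.
If $e=3$, then $G$ has order $12$ and two subgroups of order $3$.
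So it is the alternating group, which is not generated by involutions.
If $e=4$, then $|G|=24$.
If the stabilizer of $P$ were normal, then $AQ$ and $BP$ would be cosets in a group of order $8$, and could not share exactly three points.
So $G$ has four Sylow $3$-subgroups.
Since $G$ is generated by involutions, its action on them identifies it with the symmetric group of degree four.
Then $\Omega$ is the vertex set of a cube, contrary to Lemma \ref{polyhedra}.

{\it Case $g=1$, $e \ge 4$.}
Take $R_1$ as the origin.
By \eqref{stabilizer}, the $j$-invariant is $0$ or $1728$, so $C$ comes from an elliptic curve $E$ over $k$.
The group $E(\Kb)/E(k)$ is a vector space over ${\rm End}(E) \otimes \mathbb{Q} \subset \mathbb{C}$.
The groups $A$ and $B$ act affinely on it, with fixed points $\theta_A$ and $\theta_B$.
If both are zero, then everything is defined over $k$.
Suppose otherwise, and let $\epsilon_j, \epsilon_j^*$ be the linear parts of $\sigma_j, \tau_j$.
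Then $(1-\epsilon_j)\theta_A=(1-\epsilon_j^*)\theta_B$, and the ratios $\epsilon_j/\epsilon_j^*$ are distinct by \eqref{stabilizer}.
At most $e/2$ elements of $A$ or of $B$ are translations, since the quotients are rational.
So $\theta_A \ne 0$, $\theta_B=\mu\theta_A$ with $\mu \ne 0$, and $1-\epsilon_j=\mu(1-\epsilon_j^*)$.
In particular, the $\epsilon_j^*$ are distinct.
The similarity $\epsilon \mapsto 1-\mu(1-\epsilon)$ thus sends three points of the unit circle to the unit circle.
It fixes $0$, so $\mu=1$ and $\epsilon_j=\epsilon_j^*$ for all $j$, a contradiction.

{\it Case $g=0$, $e=3$.}
Choose a coordinate $u$ on $C$ with $(R_1,R_2,P,Q)=(0,\infty,1,q)$.
Then $\sigma_2(u)=q-q^2/u$ and $\tau_2(u)=1-1/u$.
Comparing polar parts gives $(y/x)(R_1)=q^2(y/x)(R_2)$.
So $q \in k$ by \eqref{divisors}.

{\it Case $g=0$, $e \ge 4$.}
Let $Y$ be the section of $X$ by a general $3$-space containing $\overline{PQ}$.
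It is irreducible, and $A$, $B$ restrict to it, so $P, Q \in \Delta(Y)$.
Its general plane section is rational.
Hence $Y$ is rational, and on a resolution the plane sections move in a linear system of dimension $d+1$.
So $Y$ is a birational projection of a surface of degree $d \ge 5$ in $\PP^{d+1}$.
By del Pezzo's theorem (see \cite{EH}) such a surface is a scroll, so $Y$ is ruled by lines.

Suppose that $Y$ is not a cone.
The projection $\pi_P$ maps the rulings to lines, and is birationally a covering as in Lemma \ref{incidence}, where $Z$ is the curve of rulings.
So all rulings meet a line $\ell_P \ni P$, and likewise a line $\ell_Q \ni Q$.
Both lines lie on $Y$, and they are distinct since $\overline{PQ} \not\subset Y$.
They are skew, since $Y$ is neither a plane nor a cone.
A general point of $\ell_Q$ is smooth on $Y$.
It lies on only one ruling, because its tangent plane cannot contain $\ell_P$.
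So a general plane through $\ell_P$ contains only one ruling, and $\pi_P$ has degree one.
This is a contradiction.

Hence $Y$ is a cone, and its vertex lies in $\mathbb{T}_PX \cap \mathbb{T}_QX=\{x=y=0\}$.
So for general $a, a^* \in k^n$ there is a scalar $\gamma$ with $F(x,y,a^*)=F(x,y,\gamma a)$.
Fixing $a$ and letting $a^*$ be generic, we obtain the assertion.
\end{proof}

\begin{lemma} \label{ellipticquartic}
If $(d,g)=(4,1)$, then $\sharp\Delta(X) \le 2$.
\end{lemma}

\begin{proof}
The cyclic triple covering $\pi_P$ has a branch divisor of degree $3$.
By Kummer theory, $L=k(y,z)(\omega)$ with $\omega^3=h$ for a squarefree cubic form $h$, and the integral closure of $k[y,z]$ in $L$ is $k[y,z,\omega]$.
The same description holds at every point of $\Delta(X)$.

The element $yx$ is integral of degree two, so it is a quadratic form in $y,z,\omega$.
By Lemma \ref{pole}, the prime $y$ splits completely or is totally ramified, so $h \equiv l^3 \pmod y$ for a linear form $l$.
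If it splits, then $yx$ vanishes at exactly two of the three primes; if it ramifies, then $l \equiv 0$ and $v(yx)=2/3$.
In both cases, for a suitable choice of $l$, the element $yx$ is congruent modulo $y$ to a non-zero constant multiple of $\omega^2+l\omega+l^2$.
So there is a linear form $x^*$ in $x,y,z,\omega$, involving $x$, with
$$ \omega^2+l\omega+l^2=yx^*, \qquad (\omega-l)x^*=(h-l^3)/y. $$
Complete the square in the first relation, and use it to remove $\omega^2$ from the second.
We obtain $u^2=U$ and $Mu=V$, where $u-\omega$ and $M$ are linear and $U, V$ are quadratic forms in $x,y,z$.
As $X$ lies on no quadric or cubic, $M \ne 0$ and $U$ is not a square.
So $X$ is defined by $V^2=M^2U$.

The smooth points of $X$ lie in the affine space $M=1$, of dimension $n+1 \ge 3$.
There the equation $V^2=U$ is unchanged if $(V,U)$ is replaced by $(V-\kappa, U-2\kappa V+\kappa^2)$ with $\kappa \in k$.
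Let $R \in \Delta(X)$.
Make this replacement with $\kappa=V(R)$, take $R$ as the origin, and write $V=V_1+V_2$ and $U=U_1+U_2$ by degree.
Here $U_1 \ne 0$.
The element $u=V_1+V_2/M$ of $L$ satisfies $u^2=MU_1+U_2$, so it generates the extension given by $\pi_R$.
It is integral of degree one, since
$$ (u-V_1)(u^2-U_2)=U_1V_2. $$
By the first paragraph, this cubic equation has the form $(u-l_1)^3=h_1$.
Hence $3U_2=-V_1^2$.

Keep this normalization.
Let $R^*$ be another point of $\Delta(X)$, let $\kappa=V(R^*)$, and let $V_1^*$ be the differential of $V$ at $R^*$.
The same result for $R^*$ reads $3(U_2-2\kappa V_2)=-V_1^{*2}$.
If $\kappa \ne 0$, then $V=V_1+(V_1^{*2}-V_1^2)/(6\kappa)$.
The equation of $X$ then involves only $V_1, V_1^*, U_1$, and these are independent because $X$ is not a cone.
Computing the differential of $V$ at $R^*$ gives $V_1(R^*)=V_1^*(R^*)=3\kappa$.
So $V(R^*)=3\kappa \ne \kappa$, a contradiction.

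Hence $V$ vanishes at each point of $\Delta(X)$, and its differential there is $\pm V_1$.
Suppose that two points, say $R$ and $R^*$, have the same differential.
Then the vector $R^*$ lies in the radical of $V_2$, so $V_1(R^*)=V(R^*)=0$ and $U_1(R^*)=U(R^*)=0$.
Thus $X$ is invariant under translation in this direction, and is a cone.
Therefore $\sharp\Delta(X) \le 2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{secant}]
By Lemmas \ref{ellipticquartic} and \ref{isotrivial}, we may assume that $(d,g) \ne (4,1)$ and $F=\sum_i\gamma^iF_{d-i}(x,y)$, with binary forms $F_j$ over $k$.
If $F_{d-i} \ne 0$, then $\gamma^i$ is a form of degree $i$ in $z$.
Since $X$ is not a cone, $\gamma \notin K$.
So $\zeta^{-1}\gamma$ is conjugate to $\gamma$ over $L$ for some root of unity $\zeta \ne 1$, and $\nu:(x,y) \mapsto (\zeta x,\zeta y)$ is an automorphism of $C$.
For $\sigma \in A$, we have $\sigma x=\gamma\phi(x/\gamma,y/\gamma)$ with a rational function $\phi$ over $k$.
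This element lies in $L$, so it is unchanged by $\gamma \mapsto \zeta^{-1}\gamma$.
Hence $\nu$ commutes with $A$, and similarly with $B$.
As $\nu$ fixes $P$, it fixes every point of $\Omega=GP \supset D$.
So $G$ is finite, and $\Omega \subset D \cup \mathcal{O}$, where $\mathcal{O}$ is the set of common zeros of $x$ and $y$.
By \eqref{divisors}, $AP=\{P\} \cup \mathcal{O}$ and $BQ=\{Q\} \cup \mathcal{O}$.

If $\mathcal{O}=\emptyset$, then $d=4$ and $g$ is odd by Lemma \ref{bothfixed}.
Since $g<3$, this is the excluded case.
So $\mathcal{O} \ne \emptyset$.
The stabilizers in $A$ and $B$ of a point of $\mathcal{O}$ have the same order, so they are trivial by Note \ref{cyclic}.
Thus $|\mathcal{O}|=d-2$, and the plane curve has multiplicity at least $d-2$ at the origin.
As $\gamma \notin K$, we get
$$ F=F_d(x,y)+q(z)F_{d-2}(x,y), $$
where the quadratic form $q$ is non-degenerate because $X$ is not a cone.
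The function $y/x$ identifies $C/\langle\nu\rangle$ with $\PP^1$, and $\Omega$ with the $2e$ zeros of $F_dF_{d-2}$.
By Lemma \ref{polyhedra}, $d=4$, $g=2$, and $D-P$, $D-Q$ are adjacent faces of the octahedron $\Omega$.

Since $g=2$, the space $\{x=y=0\}$ is the only component of ${\rm Sing}(X)$ of dimension $n-1$.
The line $\overline{PQ}$ is determined by $X$: outside $F_2=0$, it is the locus where the derivatives of $F$ in the directions of this space vanish.
Let $R$ be a third point of $\Delta(X)$.
It does not lie in $\{x=y=0\}$, so we may assume that $R \notin \mathbb{T}_PX$.
Then all of the above applies to $(P,R)$.
Hence $\overline{PR}=\overline{PQ}$, and $D-R$ is a face of $\Omega$.
But $D-R$ contains the opposite vertices $P$ and $Q$, a contradiction.
\end{proof}

\subsection{Inner Galois points}
Let $n \ge 2$ and $d \ge 4$. We begin with pairs of linear type.

\begin{lemma} \label{scroll}
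If a pair of inner Galois points has linear type, then $X$ is one of the surfaces in Theorem \ref{Infinite}.
\end{lemma}

\begin{proof}
Let $K=k(z_1,\dots,z_n)$ and write $F=t_P\prod_{i=1}^e(x-\lambda_iy-\mu_i)$.
The form $\Phi_{PQ}$ is linear in $z$, so it is irreducible by Lemma \ref{pairs} (1).
Hence $K_1=K(\lambda_1)$ has degree $e$ over $K$ and contains $\mu_1$.
We have $L=K_1(y)$, so $K_1/K$ is Galois.
Apply Lemma \ref{incidence} to the map $\PP^1 \to \PP^{n-1}$ given by the coefficients of the $z_i$ in $\Phi_{PQ}$.
After a linear change of $z$, we get $\Phi_{PQ}=z_1f_2(x,y)-z_2f_1(x,y)$, where $f_1, f_2$ are coprime and $(f_1:f_2)$ is Galois.

Write $\lambda_1=u/v$, $z_1=\theta f_1(u,v)$ and $z_2=\theta f_2(u,v)$, where $\theta$ has degree $-e$ in $(u,v)$.
Then $K_1$ is the function field of a vector bundle over $\PP^1$ with fibre coordinates $\theta, z_3, \dots, z_n$.
Its map to the $z$-space has finite fibres outside $\theta=0$.
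Both $F$ and $\Phi_{PQ}$ are primitive over $k[z]$.
So, for any absolute value belonging to a prime of $k[z]$, Gauss's lemma gives
\begin{equation} \label{Gauss}
|t_P|\prod_i\max\{1,|\lambda_i|,|\mu_i|\}=1=|t_P|\prod_i\max\{1,|\lambda_i|\}.
\end{equation}
Thus $|\mu_i| \le \max\{1,|\lambda_i|\}$, and $v\mu_1$ has no pole outside $\theta=0$.
It has degree one in $(u,v)$ and degree one in $(\theta,z_3,\dots,z_n)$.
Hence $v\mu_1=ul_1+vl_2+\theta h(u,v)$, where $l_1, l_2$ are linear in $z_3, \dots, z_n$ and $\deg h=e+1$.
We absorb $l_1$ and $l_2$ into $y$ and $x$.
Then $F$ involves only $x,y,z_1,z_2$, so $n=2$ and $X$ is as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Infinite}]
Let $\Delta(X)$ be infinite.
Then $X$ is non-normal by \cite[Theorem 3]{FT}.
By Proposition \ref{secant}, the line through any two points of $\Delta(X)$ lies on $X$.
By Proposition \ref{three}, some pair has linear type, and Lemma \ref{scroll} applies.
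The remaining assertions are proved in Example \ref{ex-scroll}.
\end{proof}

The equations of $\mathcal{R}_{1,3}$ and $\mathcal{R}_{2,2}$ are $\Psi_3=S_1^3-27S_3$ and $\Psi_4=(S_1^2-4S_2)^2-64S_4$, in three and four variables.
Direct expansion gives
\begin{equation} \label{shift}
\begin{aligned}
\Psi_3(x_1+h,x_2+h,x_3+h)&=\Psi_3+9h(S_1^2-3S_2),\\
\Psi_4(x_1+h,\dots,x_4+h)&=\Psi_4-8h(S_1^3-4S_1S_2+8S_3).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{Inner}]
Assume that $3 \le r=\sharp\Delta(X)<\infty$.
By Proposition \ref{secant}, Lemma \ref{scroll} and Theorem \ref{Infinite}, we can apply Proposition \ref{three} to $\Delta(X)$.
As $X$ is non-normal, we are in case (2).
By Lemma \ref{pairs} (3), the points $P_i$ have a common tangent hyperplane $t=0$, with $t \in k[w]$.
We use Note \ref{Kummer}, and Lemma \ref{pole} for $P_1$, with $v$ extended to $\overline{L}$.

{\it Step 1. The poles of the eigencomponents.}
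The group $I_0=I \cap \Gamma$ is cyclic, so $|I_0| \le b$.
By Lemma \ref{pole}, the eigencomponent $|\Gamma|^{-1}\sum_{\sigma \in \Gamma}\chi(\sigma)^{-1}\sigma x_1$ has a pole at $v$ if and only if $\chi|_{I_0}=\psi|_{I_0}$, and then it is $\sim (|I_0|/|\Gamma|)x_1$.
So exactly $b^{s-1}/|I_0|$ components have a pole.
They all have value $-1/\rho$ and are equivalent under $\sim$.

For $i \ge 2$, the number $bv(\xi_i)=\min\{0,v(\beta_i)\}$ is an integer.
If it is zero, then the residue of $\xi_i$ is transcendental over the residue field of the field generated by $k(w)$ and the other $\eta_j$.
Therefore:
\begin{itemize}
\item[$(*)$] if $\xi_i$ has different exponents in two monomials with a pole, then $bv(\xi_i) \le -1$.
\end{itemize}

{\it Step 2. We have $\rho=1$.}
First, at least two monomials have a pole.
Indeed, if $s=2$, then $r=3$, $\gamma=0$ and $b=e \ge 3$.
Some monomial has a pole by Step 1.
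Since $v(\xi_2), v(\xi_3) \le 0$, all $b-1$ monomials then have one.
If $s \ge 3$, the claim is clear from the count in Step 1, because the invariant component has a pole only when $I_0=1$.

Order the $\eta_j$ so that the values $v_j=v(\eta_j)$ increase.
If $v_1<v_2$, then the monomials with a pole are the multiples of $\eta_1^{b-1}\eta_j$ with $v_j=v_2$.
By $(*)$ we get $-1/\rho=(b-1)v_1+v_2<bv_2 \le -1$, which is absurd.
So $v_1=v_2$ and $-1/\rho=bv_1$.
This is an integer, since $\eta_1$ or $\eta_2$ is one of the $\xi_i$.
Hence $\rho=1$.

{\it Step 3. The possible values of $(r,b)$.}
Now all $b^{s-1}$ components have a pole.
So every non-trivial character of $\Gamma$ belongs to a monomial, which means that $s(b-1)<2b$.
Hence $s=2$ or $(s,b)=(3,2)$.
If $s=2$ and $b \ge 4$, then the equivalence of the monomials gives $\binom{b}{2}^2=\binom{b}{1}\binom{b}{3}$, which is false.
So we are in one of the cases
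$$ (r,b)=(3,3),\ \gamma=0; \qquad (r,b)=(4,2),\ \gamma=0; \qquad (r,b)=(3,2),\ \gamma \ne 0. $$
In each case, the equivalence of the monomials gives $\eta_1 \sim \dots \sim \eta_s$.
Thus $v(\beta_2)=-1$ and $\eta_j^b \sim -\beta_2$ for all $j$.
Comparing the invariant component with a monomial gives $\beta_1 \sim \beta_2$.

In the third case, $\xi_2\xi_3$ has a pole at every prime over $t$.
It is a linear combination of the $\Gamma$-conjugates of $x_1$, which have poles at only four of these $e$ primes.
So $e=4$ and $G_{P_1}=\Gamma$.
The invariant component then lies in $k(w)(x_2,x_3)$, and hence $\gamma^2 \in k(w)$.

{\it Step 4. The equations.}
The components are homogeneous of degree one, and have no pole at any prime of $k[w]$ other than $t$.
At such a prime $\xi_2, \dots, \xi_r$ have non-positive value.
Looking at $\xi_2^{b-1}\xi_i$ $(i \ge 3)$, at $\xi_2\gamma$ and at the invariant component in turn, we see that the $\beta_i$ and $\gamma^2$ are regular there.
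So all $-t\beta_i$, and also $t\gamma^2$ in the third case, are quadratic forms in $w$.
They are congruent modulo $t$ and not divisible by $t$.
After adding linear forms in $w$ to the $x_i$, we have
$$ \xi_i^b=x_i+q/t \quad (1 \le i \le r), \qquad \gamma=0 \ \text{ or } \ \gamma^2=q/t, $$
for a quadratic form $q \in k[w]$ not divisible by $t$.
So $F/t$ is given by \eqref{shift} with $h=q/t$, where $x_4=0$ in the third case.

In suitable coordinates, $q=w_1^2+\dots+w_j^2+tl$, where $j \ge 1$ and the linear form $l$ does not involve $w_1, \dots, w_j$.
In the first two cases we absorb $l$ into the $x_i$.
Since $X$ is not a cone, we obtain \eqref{quartic3} and \eqref{quintic4} after scaling.
In the third case, if $l \notin kt$, then we can take $x_1+l, x_2+l, x_3+l, l$ as new coordinates.
This gives \eqref{quintic4}, which has four Galois points, contrary to $r=3$.
So $l \in kt$, and we obtain \eqref{quintic3} after scaling.
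The converse assertions are proved in Example \ref{ex-extremal}.
\end{proof}

\subsection{Outer Galois points}

\begin{proof}[Proof of Theorem \ref{Outer}]
We may assume that $r=\sharp\Delta'(X) \ge 3$.
By Lemma \ref{pairs} (1), Proposition \ref{three} applies, so $\Delta'(X)$ is linearly independent.
If $X$ is non-normal, then we are in case (2) of the proposition, and $b^{r-2}$ divides $d$ by Note \ref{Kummer}.

Let $r=n+2$, so that $k(w)=k$.
In case (1), $X$ is the Fermat hypersurface.
In case (2), all $\beta_i$ vanish by homogeneity.
Putting $\xi_2=\dots=\xi_r=0$, we get $F((-\gamma)^b,0,\dots,0)=0$.
Since $P_1 \notin X$, we have $\gamma=0$ and $X=\mathcal{R}_{n,b}$.
The converse is clear for the Fermat hypersurface, and is Example \ref{ex-roman} for $\mathcal{R}_{n,b}$.
\end{proof}

\section{Examples}

\begin{example} \label{ex-scroll}
A surface $X$ as in Theorem \ref{Infinite} has degree $d$ and is not a cone, and $\Delta(X)$ is the line $\ell=\{z_1=z_2=0\}$.
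The simplest instance is $z_1y^{d-1}=z_2x^{d-1}$.
\end{example}

\begin{proof}
Let $K=k(z_1,z_2)$, and write $z_1f_2(x,y)-z_2f_1(x,y)=t\prod(x-\lambda_iy)$.
Define $\mu_1 \in K_1=K(\lambda_1)$ by $v\mu_1=\theta h(u,v)$, and let $\mu_i$ be its conjugates.
As in \eqref{Gauss}, the product $t\prod(x-\lambda_iy-\mu_i)$ is a primitive polynomial over $k[z_1,z_2]$.
It is an irreducible form of degree $d$ defining $X$, with top form $z_1f_2-z_2f_1$.
So $X$ is smooth along $\ell$, and the tangent planes along $\ell$ meet only in $\ell$.
Hence $X$ is not a cone.
The projection from any point of $\ell$ is a purely transcendental base change of $K_1/K$, so $\ell \subset \Delta(X)$.
In particular, $X$ is non-normal by \cite[Theorem 3]{FT}.
If $\Delta(X)$ contained a point outside $\ell$, then $X$ would contain a plane by Proposition \ref{secant}.
\end{proof}

\begin{example} \label{ex-extremal}
The hypersurfaces \eqref{quartic3}, \eqref{quintic4} and \eqref{quintic3} are irreducible and non-normal, and have exactly $3$, $4$ and $3$ inner Galois points respectively.
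\end{example}

\begin{proof}
Write the equation as $F=t\Psi(x)+q\Psi^*(x)$.
By \eqref{shift} and the computation in Note \ref{Kummer}, $F/t$ is the minimal polynomial of a generator of a Kummer extension of degree $d-1$, with respect to any one of the $x_i$.
As $t \nmid q$, the form $F$ is irreducible, and the coordinate points belonging to the $x_i$ are inner Galois points.
The three hypersurfaces are singular along $\{x_1=x_2=x_3\}$, $\{x_1=x_2, x_3=x_4\}$ and $\{x_1=x_2, x_3=0\}$ respectively.

Suppose that $\partial F=0$ for a constant vector field $\partial$.
Separating terms by their degree in $x$, we get $\partial t=0$ and $t\,\partial\Psi+(\partial q)\Psi^*=0$.
Since $q$ is non-degenerate modulo $t$, it follows that all $\partial w_i$ vanish and $\partial\Psi=0$.
So $\partial=0$, and $X$ is not a cone.
By Theorem \ref{Infinite}, $\Delta(X)$ is finite.
The bounds already proved now give the count for \eqref{quartic3} and \eqref{quintic4}.
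At the Galois points found above, the tangent cone of $X \cap \mathbb{T}_PX$ is a quadric of rank $n-2$ for \eqref{quintic3}, and of rank $n-3$ for \eqref{quintic4}.
So \eqref{quintic3} is not projectively equivalent to \eqref{quintic4}, and it has exactly three inner Galois points.
\end{proof}

\begin{example} \label{ex-roman}
If $b^n \ge 3$, then $\mathcal{R}_{n,b}$ is not a cone and has $n+2$ outer Galois points, each with group $(\mathbb{Z}/b\mathbb{Z})^n$.
(For $n=1$, compare \cite{yoshihara4}.)
\end{example}

\begin{proof}
No non-trivial element of $\mu_b^{n+2}/\mu_b$ preserves the hyperplane $\sum\xi_i=0$.
So this hyperplane maps birationally onto $\mathcal{R}_{n,b}$, and the degree is $b^n$.
The coordinate points do not lie on $\mathcal{R}_{n,b}$, and the projection from each of them is the $b$-th power map of $\PP^n$.
The tangent hyperplanes are $\sum\xi_i^{1-b}x_i=0$.
They have no common point, since the functions $\xi_i^{1-b}$ have distinct poles.
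\end{proof}

\begin{example} \label{ex-two}
Let $n \ge 2$.
\begin{itemize}
\item[(i)] For $d \ge 5$, the hypersurface $t(x_1^{d-1}+\dots+x_n^{d-1})+w^d=0$ has exactly $n$ inner Galois points.
\item[(ii)] For $m \ge 3$, the hypersurface
$$ z_1(x^{2m}+y^{2m})+x^m(z_1^{m+1}+\dots+z_n^{m+1})=0 $$
of degree $2m+1$ is non-normal and has exactly two inner Galois points.
It is modelled on Takahashi's curve $x^{2m}+x^m+y^{2m}=0$ (see \cite{fukasawa-speziali}).
\end{itemize}
\end{example}

\begin{proof}
In both cases the partial derivatives are linearly independent, so the hypersurface is not a cone.
In (i) it is normal, and the first $n$ coordinate points are Galois; apply \cite[Theorems 1 (II) and 3]{FT}.
In (ii) it is singular along $x=y=0$.
By Eisenstein's criterion in $y$, the equation is irreducible over $\overline{k(z)}$.
The conjugates of $y$ are $\zeta y$ with $\zeta^{2m}=1$, and those of $x$ are $\zeta x$ and $\zeta y^2/x$ with $\zeta^m=1$.
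So the first two coordinate points are Galois, and they form a pair which is not of linear type.
Hence the hypersurface is not one of the surfaces in Theorem \ref{Infinite}, and Theorem \ref{Inner} (III) gives the count.
\end{proof}

\end{document}
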